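\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[a4paper,text={160mm,240mm},centering]{geometry}
\usepackage{hyperref}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\wt}{\widetilde}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Dax}{Dax}
\DeclareMathOperator{\inte}{int}
\newcommand{\heading}[1]{\par\medskip\noindent\textit{#1.}\ }

\begin{document}

\title[Smoothing isotopy of surfaces with a geometric dual]
{Smoothing isotopy of surfaces in 4-manifolds with a boundary or
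$\pi_1$-negligible geometric dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let two smooth compact surfaces in a smooth 4-manifold have a common geometric
dual which either lies in the boundary or is $\pi_1$-negligible. We show that
they are smoothly isotopic as soon as they are joined by a path of injective
continuous maps. The surfaces may be closed, disconnected and of any genus, and
nothing is assumed orientable. When the dual is $\pi_1$-negligible, it is enough
to have such a path after stabilizing the 4-manifold.
\end{abstract}

\maketitle

\section{Introduction}

Smooth surfaces in a 4-manifold are often topologically isotopic without being
smoothly isotopic. When does a dual sphere rule this out? Cha and
Kim~\cite[Theorem~A]{CK2} proved that it does for connected surfaces in an
orientable 4-manifold, provided that the dual lies in the boundary. This
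hypothesis excludes all closed surfaces.

Our main result also covers duals in the interior whose removal does not change
the fundamental group, and so it applies to closed surfaces of every genus. It
further removes three assumptions from the theorem of Cha and Kim: orientability
of the 4-manifold, connectedness of the surface, and local flatness of the
isotopy.

Throughout, $M$ is a connected smooth 4-manifold and $S$ is a compact surface
with components $S_1,\dots,S_m$. Either may be nonorientable and may have empty
boundary. Embeddings are neat, and homotopies and isotopies fix $\partial S$
pointwise. A \emph{continuous isotopy} is a homotopy through injective continuous
maps $f_t\colon S\to M$ with $f_t^{-1}(\partial M)=\partial S$. A
\emph{topological isotopy} is a locally flat one.

A \emph{geometric dual} for an embedding $f\colon S\to M$ is a union
$G=G_1\sqcup\dots\sqcup G_m$ of disjoint smoothly embedded 2-spheres with trivial
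normal bundles, such that $G_i$ meets $f(S)$ transversely in a single point,
which lies on $f(S_i)$. A union of spheres $G\subset\inte M$ is
\emph{$\pi_1$-negligible} if $\pi_1(M\sm G)\to\pi_1(M)$ is an isomorphism.
Isotopies are not required to respect $G$ in any way.

\begin{theoremalpha}\label{thm:main}
Let $f_0,f_1\colon S\to M$ be smooth embeddings with a common geometric dual
which either lies in $\partial M$ or is $\pi_1$-negligible. If $f_0$ and $f_1$
are continuously isotopic, then they are smoothly isotopic.
\end{theoremalpha}

For $\pi_1$-negligible duals, stabilizations can be cancelled too. The connected
sum below is taken away from the two surfaces and the dual.

\begin{theoremalpha}\label{thm:stable}
Let $f_0,f_1\colon S\to M$ be smooth embeddings with a common $\pi_1$-negligible
geometric dual. If they are continuously isotopic in $M\mathbin{\#}k(S^2\times
S^2)$ for some $k\ge0$, then they are smoothly isotopic in $M$.
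\end{theoremalpha}

A dual of a 2-sphere is always $\pi_1$-negligible. In general the condition does
not restrict $\pi_1(M)$ or the homomorphism $\pi_1(S)\to\pi_1(M)$. For instance,
the sum of any connected surface in a 4-manifold $N$ with $S^2\times *$ has the
$\pi_1$-negligible dual $*\times S^2$ in $N\mathbin{\#}(S^2\times S^2)$.

Together with the smoothing theorem of Cha and Kim, Theorem~\ref{thm:main} shows
that three classifications coincide.

\begin{corollaryalpha}\label{cor:bijection}
Let $S$ be connected, and let $G$ be a smooth 2-sphere with trivial normal bundle
which lies in $\partial M$ or is $\pi_1$-negligible. Consider embeddings
$S\to M$ which extend a fixed smooth embedding of $\partial S$ and have $G$ as a
geometric dual. Then both of the natural maps
\[
\frac{\{\text{smooth embeddings}\}}{\text{smooth isotopy}}\to
\frac{\{\text{locally flat embeddings}\}}{\text{topological isotopy}}\to
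\frac{\{\text{locally flat embeddings}\}}{\text{continuous isotopy}}
\]
are bijections.
\end{corollaryalpha}

\begin{proof}
The composition is injective by Theorem~\ref{thm:main}, and the second map is
onto. By \cite[Theorem~C]{CK1}, a locally flat connected surface with a smooth
geometric dual $G$ is topologically isotopic to a smooth surface, and the surface
constructed there again has $G$ as a dual. This holds for parametrized surfaces
and without orientability \cite[Theorem~4.1 and Remark~4.2]{CK2}. So the first
map is onto.
\end{proof}

An unparametrized version of Theorem~\ref{thm:main} is given in
Corollary~\ref{cor:unparametrized}.

\heading{Related work}
Gabai~\cite{Ga1} and Schneiderman and Teichner~\cite{ST} classified homotopic
spheres with a common dual up to smooth isotopy. Gabai~\cite{Ga2} and
Kosanovi\'c and Teichner~\cite{KT2} treated disks with a dual in the boundary.
For these two classes of surfaces in orientable 4-manifolds, Cha and
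Kim~\cite{CK1} showed that topological isotopy implies smooth isotopy, and
in~\cite{CK2} they passed from disks to connected surfaces with a boundary dual.
More recently, Cha~\cite[Corollary~4.10]{Cha} removed local flatness of the
isotopy for disks with a boundary dual in an orientable 4-manifold. In higher
genus he treated local knotting \cite[Corollary~4.11]{Cha}. The papers \cite{CK2}
and \cite{Cha} are the closest to this one.

Disks with a $\pi_1$-negligible dual were studied by Schwartz~\cite{Sch}; see
also~\cite{CK1}. In positive genus, Gabai \cite[Theorem~9.7]{Ga1} proved a light
bulb theorem for surfaces $F$ such that $\pi_1(F\sm G)\to\pi_1(M\sm G)$ is
trivial, and Auckly and Sadykov~\cite{AS} proved a nonorientable analogue. For
closed surfaces that condition implies that $G$ is $\pi_1$-negligible. Without a
dual, topological isotopy does not imply smooth isotopy~\cite{HS}. Galvin, Orson
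and Powell~\cite{GOP} give conditions under which it does so after stabilization.

We do not know whether Theorem~\ref{thm:main} holds for every common dual in the
interior. In particular, it does not cover surfaces dual to a sphere fiber of
$\Sigma\times S^2$ with $\Sigma$ of positive genus, which are studied
in~\cite{LWXZ}.

\heading{Proof strategy}
We foliate the complement of a graph in $S$ by circles centered at the points
where the surface meets the dual. After surgery on the dual, a homotopy of $S$
which creates no new intersections with it becomes a two-parameter family of
circles. Dax's theorem then shows that the ends of the homotopy are isotopic if
two counts vanish. One counts cusps. The other counts double points whose two
preimages lie at the same level of the foliation. This criterion adapts Cerf's
half-disk trick in the form developed by Kosanovi\'c and
Teichner~\cite{KT1,KT2}.

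In a smooth approximation of a continuous isotopy, the two preimages of each
double point are close together. Unlike in the case of a disk~\cite{Cha}, such
double points can contribute to the count, because their preimages may lie on
opposite sides of the graph. We cancel each contribution by sliding a kink along
a short arc, and show that the cusp count then vanishes too.

For a dual in the interior, the homotopy must also be moved off the dual without
changing the counts. For spheres and disks this kind of step appears
in~\cite{Ga1,ST,Sch}. In positive genus there is a new obstruction, since the
preimage of the dual may carry nontrivial homology of the surface. We remove it
with self-homotopies in which the foot of a tube travels around a loop in $S$.

The proofs of Theorems~\ref{thm:main} and~\ref{thm:stable} use neither the
results of \cite{CK1,CK2} nor the theory of topological 4-manifolds.

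\subsubsection*{Organization of the paper}
Section~\ref{sec:prelim} introduces the two counts and proves the isotopy
criterion. Section~\ref{sec:approx} deals with continuous isotopies, and
Section~\ref{sec:negligible} with $\pi_1$-negligible duals. The main theorems are
deduced in Section~\ref{sec:proofs}.

\section{Preliminaries on circles and generic homotopies}\label{sec:prelim}

\subsection{Arcs and circles in 4-manifolds}

Let $c\colon C\to X$ be a smooth neat embedding of a compact oriented 1-manifold
in a connected 4-manifold. Write $\Emb(C,X)\subset\Map(C,X)$ for the spaces of
smooth embeddings and smooth maps which agree with $c$ near $\partial C$. Orient
the universal cover $\wt X$, let $w\colon\pi_1(X)\to\{\pm1\}$ be the orientation
character, and let $\wt C\to C$ be the pullback of $\wt X$.

Consider the space of pairs $(a,b)$ of points of $\wt C$ with distinct images in
$C$. Let $\Lambda(c)$ be the abelian group generated by its path components
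$[a,b]$, subject to
\[
[b,a]=-[a,b],\qquad [ga,gb]=w(g)[a,b]\quad(g\in\pi_1X),
\]
and to $[a,b]=0$ whenever $a$ and $b$ bound an arc in $\wt C$ which projects
injectively to $C$.

An element of $\pi_2(\Map(C,X),\Emb(C,X),c)$ is represented by a generic family
$\Phi_z\colon C\to X$, $z\in I^2$, which lifts to
$\wt\Phi_z\colon\wt C\to\wt X$. The family has finitely many double points. Lift
each to a solution of $\wt\Phi_z(a)=\wt\Phi_z(b)$, and give it the sign with
which $(z,a,b)\mapsto(\wt\Phi_z(a),\wt\Phi_z(b))$ meets the diagonal. The signed
sum of the classes $[a,b]$ is $\Dax(\Phi)\in\Lambda(c)$.

\begin{theorem}[Dax~\cite{Dax}]\label{thm:dax}
The map $\Dax\colon\pi_2(\Map(C,X),\Emb(C,X),c)\to\Lambda(c)$ is an isomorphism.
\end{theorem}

Dax identifies $\pi_k(\Map,\Emb)$ with a relative normal bordism group of double
points for $k\le2\dim X-3\dim C-3$, with no orientability hypothesis. Here $k=2$
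and the bordism group has degree zero. It is therefore a zeroth homology group
with twisted integer coefficients, which is $\Lambda(c)$. See \cite{Ga2,KT1} for
accounts relative to the boundary, and \cite{Ko} for circles.

\begin{lemma}\label{lem:arcs}
Let $X_0\subset X$ be a connected open subset such that $\pi_1(X_0)\to\pi_1(X)$
is an isomorphism. If a path $\beta$ in $\Emb(C,X)$ is homotopic rel endpoints in
$\Map(C,X)$ to a path in $\Map(C,X_0)$, then it is homotopic rel endpoints in
$\Emb(C,X)$ to a path in $\Emb(C,X_0)$.
\end{lemma}

\begin{proof}
By general position, the path in $\Map(C,X_0)$ may be taken to be a path $\beta'$
of embeddings. The loop $\beta*(\beta')^{-1}$ is then the boundary of an element
of $\pi_2(\Map(C,X),\Emb(C,X))$. The groups $\Lambda$ for $X_0$ and $X$ agree, so
this element comes from $X_0$ by Theorem~\ref{thm:dax}. Hence
$\beta*(\beta')^{-1}$ is homotopic in $\Emb(C,X)$ to a loop $\beta''$ in
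$\Emb(C,X_0)$, and $\beta\simeq\beta''*\beta'$.
\end{proof}

\subsection{Generic homotopies of surfaces}

Until Section~\ref{sec:proofs}, homotopies of $S$ are stationary near
$\partial S$ and send $\inte S$ to $\inte M$.

\heading{Level circles}
Fix points $p_i\in\inte S_i$ and put $P=\{p_1,\dots,p_m\}$. Choose a graph
$K\subset S\sm P$, made of edges of a smooth triangulation, which contains
$\partial S$ and cuts each $S_i$ into one polygon. Choose continuous maps
$q_i\colon D^2\to S_i$ which send $\partial D^2$ onto $K\cap S_i$, send $0$ to
$p_i$, and restrict to diffeomorphisms $\inte D^2\to S_i\sm K$. They orient
$S\sm K$. The radius in $D^2$ defines a continuous function
\[
\rho\colon S\to[0,1],\qquad \rho^{-1}(0)=P,\quad\rho^{-1}(1)=K.
\]
Polar coordinates $(a,s)$, with $s=\rho$, identify $S\sm(K\cup P)$ with
$\Gamma\times(0,1)$, where $\Gamma$ is a disjoint union of $m$ circles.

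Call a smooth homotopy $h_t\colon S\to M$ \emph{generic} if the following hold.
\begin{enumerate}
\item Each $h_t$ is an immersion with transverse double points, apart from
finitely many finger moves, Whitney moves and cusps at times in $(0,1)$; see
\cite[Chapter~1]{FQ}.
\item The cusps lie off $K\cup P$, and the kernel of $dh_t$ at a cusp is
transverse to the level circle. No double point has both preimages in $K$ or both
in $P$.
\item There are finitely many \emph{level crossings}, that is, double points
$h_t(x)=h_t(y)$ with $\rho(x)=\rho(y)$. Each occurs at a time in $(0,1)$ and is a
transverse double point of $h_t$. As its preimages move with $t$, the derivative
of $\rho(y)-\rho(x)$ at that time is nonzero.
\end{enumerate}
By transversality, a homotopy between embeddings can be approximated rel ends by
a generic one. By (2) and compactness, there is $s_1<1$ such that every $h_t$
embeds a neighborhood of $U=\{\rho\ge s_1\}$. We write
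$D=D_1\sqcup\dots\sqcup D_m$ for the union of disks $\{\rho\le s_1\}$.

\heading{Counting cusps}
Orient $h^*TM$ over $(S\sm K)\times I$. A cusp changes the algebraic number of
double points of a small disk around it by $\pm1$. Let $\tau_i(h)$ be the sum of
these changes over the cusps in $S_i$, and put
$\tau(h)=(\tau_1(h),\dots,\tau_m(h))$.

This count is an obstruction class. Let $V_{4,2}\cong S^3\times S^2$ be the
Stiefel manifold. Applying $dh_t$ to an oriented frame of $S\sm K$ gives a
2-frame in $h^*TM$ away from the cusps, so each cusp has a local class in
$\pi_2(V_{4,2})\cong\Z$. The boundary map $\pi_2(V_{4,2})\to\pi_1(SO(2))$ is
multiplication by $2$. It sends the local class to the change in normal Euler
number, which is $-2$ times the change in the algebraic number of double points.
Thus, for a suitable generator of $\pi_2(V_{4,2})$,
\begin{equation}\label{eq:tau}
\tau_i(h)=\text{the sum of the local classes of the cusps in $S_i$.}
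\end{equation}

\heading{Counting level crossings}
Orient $\wt M$, let $\wt S=h_0^*\wt M$, and lift $h$ to
$\wt h_t\colon\wt S\to\wt M$. Call the components of the preimage of $S\sm K$ in
$\wt S$ \emph{cells}. They are oriented open disks. Let $\Lambda_M$ be the
abelian group generated by ordered pairs $[E,E']$ of cells, subject to
\[
[E',E]=-[E,E'],\qquad [gE,gE']=w(g)[E,E'],\qquad [E,E]=0 .
\]
At a level crossing choose lifts with $\wt h_t(\wt x)=\wt h_t(\wt y)$, lying in
cells $E$ and $E'$. Let $\epsilon$ be the intersection sign of the two sheets in
$\wt M$, and let $d$ be the sign of the derivative of $\rho(y)-\rho(x)$. Define
\[
\Theta(h)=\sum\epsilon\,d\,[E,E']\in\Lambda_M .
\]
Both $\Theta$ and $\tau$ are additive under concatenation, change sign under
reversal, and vanish on isotopies. They do not change when $h_t$ is replaced by
$\psi_t\circ h_t$ for an ambient isotopy $\psi_t$ with $\psi_0=\id$. In these
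statements, lifts and orientations are transported along the homotopies.

The level crossings are exactly the double points of the two-parameter family of
circles $(s,t)\mapsto h_t(-,s)$. We claim that
\begin{equation}\label{eq:sign}
\text{these double points are transverse and have sign $\epsilon d$,}
\end{equation}
for a suitable orientation of the $(s,t)$-plane. Put $u=\partial_sh_t(x)$ and
$v=\partial_sh_t(y)$, and let $\xi$ and $\zeta$ be the derivatives of $\rho(x)$
and $\rho(y)$. Differentiating $h_t(x(t))=h_t(y(t))$ gives
$\partial_th(x)-\partial_th(y)=\zeta v-\xi u$ modulo the tangent lines of the two
circles. The claim follows from
$(u-v)\wedge(\zeta v-\xi u)=(\zeta-\xi)\,u\wedge v$.

\subsection{An isotopy criterion}

Let $G\subset\inte M$ be a geometric dual for an embedding $h_0$, with
$h_0^{-1}(G)=P$. Call a homotopy $h$ \emph{adapted} to $G$ if it is stationary
near $P$ and $h_t^{-1}(G)=P$ for all $t$.

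Choose tubular neighborhoods $D^2\times S^2$ of the $G_i$ in which $h_0$ is the
inclusion of a fiber $D^2\times\{e\}$, in the coordinates $q_i$ up to scale.
Replace each by $S^1\times D^3$, and call the resulting manifold $Y$. Identify
the union of the cores $S^1\times0$ with $\Gamma$, and let
$\iota\colon\Gamma\to Y$ be the inclusion. Polar coordinates in $D^2$ and $D^3$
give a diffeomorphism
\[
Y\sm\Gamma\cong M\sm G .
\]
In particular $\pi_1(Y)=\pi_1(M\sm G)$. Let $\widehat S$ be the compact surface
$(S\sm P)\cup(\Gamma\times0)$. If $h$ is smooth and adapted, then
$h_t|_{S\sm P}$ extends to a smooth map $\widehat h_t\colon\widehat S\to Y$,
given by $(a,s)\mapsto(a,se)$ near $\Gamma\times0$.

For an adapted generic homotopy $h$ between embeddings, define
\[
\Phi^h\colon[0,s_1]\times I\to\Map(\Gamma,Y),\qquad
\Phi^h_{s,t}(a)=\widehat h_t(a,s).
\]
This family consists of embeddings on the boundary of the rectangle and equals
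$\iota$ for $s=0$. So $\Dax(\Phi^h)\in\Lambda(\iota)$ is defined.

Suppose that $G$ is $\pi_1$-negligible. Then $\pi_1(Y)=\pi_1(M)$ and the circles
of $\Gamma$ are null-homotopic, so the components of $\wt\Gamma$ correspond to
the cells. Since a torus and a torus minus its diagonal are connected,
$\Lambda(\iota)=\Lambda_M$. By \eqref{eq:sign},
\begin{equation}\label{eq:dax=theta}
\Dax(\Phi^h)=\Theta(h)\qquad\text{if $G$ is $\pi_1$-negligible.}
\end{equation}
The criterion itself needs no hypothesis on fundamental groups.

\begin{proposition}\label{prop:criterion}
Let $h$ be a generic homotopy between embeddings which is adapted to a geometric
dual $G\subset\inte M$. If $\Dax(\Phi^h)=0$ and $\tau(h)=0$, then $h_0$ and $h_1$
are smoothly isotopic.
\end{proposition}

\begin{proof}
Choose an isotopy of embeddings $r_s\colon\widehat S\to\widehat S$,
$0\le s\le s_1$, with $r_0=\id$, such that $r_s$ has image $\{\rho\ge s\}$, is
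the identity near $K$, and is translation by $s$ on a small collar $B$ of
$\Gamma\times0$. Since $h_t$ embeds $U$, the three paths
\[
\widehat h_0\circ r_s\ \ (s\colon0\to s_1),\qquad
\widehat h_t\circ r_{s_1}\ \ (t\colon0\to1),\qquad
\widehat h_1\circ r_s\ \ (s\colon s_1\to0)
\]
form a path $\omega$ of embeddings $\widehat S\to Y$ from $\widehat h_0$ to
$\widehat h_1$, fixed near $\partial S$. Its restriction to $B$ is a loop. We
show that this loop is null-homotopic.

Put $R=[0,s_1]\times I$. The space of embeddings $B\to\inte Y$ is weakly
equivalent to the space of embeddings of $\Gamma$ equipped with a nowhere tangent
vector field. Our loop corresponds to $\Phi^h|_{\partial R}$ with the field
$\partial_s\widehat h$. By Theorem~\ref{thm:dax}, $\Phi^h$ is homotopic rel
$\partial R$ to a family $\Psi$ of embeddings. The field extends over $\Psi$ if
and only if an obstruction in
$H^3(\Gamma\times R,\Gamma\times\partial R;\pi_2(S^2))=\Z^m$ vanishes. The
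coefficients are untwisted because $TY$ is orientable along $\Gamma$.

The fiber inclusion $S^2\to V_{4,2}$ is an isomorphism on $\pi_2$. It carries
this obstruction to the obstruction to extending the 2-frame
$(\partial_a\widehat h,\partial_s\widehat h)$ from $\Gamma\times\partial R$ to a
2-frame in $\Psi^*TY$. The latter depends only on the homotopy class of $\Psi$
rel boundary, so it can be computed using $\Phi^h$. By \eqref{eq:tau} it equals
$\pm\tau(h)=0$. Thus the loop is null-homotopic.

Restriction of embeddings from $\widehat S$ to $B$ is a fibration~\cite{Cerf}.
Hence $\omega$ can be deformed rel endpoints to a path of embeddings which is
constant on $B$. These embeddings send $S\sm P$ into $Y\sm\Gamma=M\sm G$ and
agree with $h_0$ near $P$. Extending them over $P$ gives a smooth isotopy in $M$
from $h_0$ to $h_1$.
\end{proof}

\section{Approximation of continuous isotopies}\label{sec:approx}

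This section shows that a continuous isotopy gives a homotopy with vanishing
counts.

\begin{proposition}\label{prop:approx}
Let $f_t$ be a continuous isotopy between smooth embeddings.
\begin{enumerate}
\item There is a generic homotopy $h$ from $f_0$ to $f_1$ with $\Theta(h)=0$ and
$\tau(h)=0$.
\item If $f_t$ is adapted to a geometric dual $G\subset\inte M$, then there is an
adapted generic homotopy $h$ from $f_0$ to $f_1$ with $\Dax(\Phi^h)=0$ and
$\tau(h)=0$.
\end{enumerate}
\end{proposition}

Fix a Riemannian metric on $S$ which is a product near $\partial S$. Let $x\ne y$
be points with $\rho(x)=\rho(y)=s\in(0,1)$. A \emph{bridge} from $x$ to $y$ is a
smoothly embedded arc in $\inte S$ joining them, transverse to the level circle
at both ends, with interior in $\{\rho>s\}$.

\begin{lemma}\label{lem:bridge}
For every $r>0$ there is $\delta>0$ such that any such $x$ and $y$ at distance
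less than $\delta$ are joined by a bridge of diameter less than $r$.
\end{lemma}

\begin{proof}
If $s$ is close to $1$, the radial segments from $x$ and $y$ to $K$ have small
diameter, by uniform continuity of the $q_i$. Their ends are then close, so they
are joined by a path of small diameter in the finite graph $K$. This gives a path
of diameter less than $r$ with interior in $\{\rho>s\}$, for all $s$ above some
$s_2<1$ and all small $\delta$.

On $\{\rho\le s_2\}$ the maps $q_i^{-1}$ are uniformly continuous. So for
$s\le s_2$ and small $\delta$, the points bound an arc of small diameter in their
level circle, and we push its interior slightly outward. In either case a bridge
can be found in any neighborhood of the path.
\end{proof}

\begin{lemma}\label{lem:kink}
Let $f$ be a smooth embedding and $\gamma$ a bridge from $x$ to $y$. There is a
generic homotopy from $f$ to itself, supported near $\gamma$ in $S$ and near
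$f(\gamma)$ in $M$, with the following properties.
\begin{enumerate}
\item All preimages of double points lie on an arbitrarily slight extension of
$\gamma$.
\item There is exactly one level crossing. Its preimages are $x$ and $y$, and at
that time $\gamma$ is mapped to a loop which is null-homotopic in a small
neighborhood of $f(\gamma)$.
\end{enumerate}
The signs $\epsilon$ and $d$ of the level crossing can be prescribed.
\end{lemma}

\begin{proof}
Extend and parametrize the bridge as $\gamma\colon[-2,2]\to S\sm P$, with
$\gamma(-1)=x$ and $\gamma(1)=y$. We may assume that $\rho\circ\gamma$ has
positive derivative on $[-2,-\frac12]$ and negative derivative on $[\frac12,2]$,
and that these two segments miss $K$.

Fix $-2<\alpha<\beta<-1$. Change $f$ to an immersion $k$ by a local cusp
homotopy. Arrange that the preimages of the double point stay on
$\gamma([\alpha,\beta])$ and end at $\gamma(\alpha)$ and $\gamma(\beta)$. Now
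move the parameters $\alpha<\beta$ in three stages.
\begin{enumerate}
\item[(a)] Increase $\beta$ to a value in $(\frac12,1)$.
\item[(b)] Increase both, so that $(\alpha,\beta)$ passes through $(-1,1)$ and
ends in $(-1,-\frac12)\times(1,2)$.
\item[(c)] Increase $\alpha$ to a value in $(1,\beta)$.
\end{enumerate}
The difference $\rho(\gamma(\beta))-\rho(\gamma(\alpha))$ is positive during (a),
has negative derivative during (b), and is negative during (c). It vanishes only
at $(\alpha,\beta)=(-1,1)$.

Choose an isotopy $\varphi_u$ of $S$, supported near $\gamma$ and preserving it,
such that $\varphi_u^{-1}$ moves the two points in this way. Consider the
homotopy
\[
f\rightsquigarrow k\rightsquigarrow k\circ\varphi_1\rightsquigarrow
f\circ\varphi_1\rightsquigarrow f .
\]
The second part is $k\circ\varphi_u$. The third is the reversed cusp homotopy
composed with $\varphi_1$, and the last is an isotopy. In the first and third
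parts, both preimages lie on a segment where $\rho$ is strictly monotone. So the
only level crossing is the one in stage (b). Its loop is the loop of the local
kink, which is null-homotopic in a small ball. The choice of kink determines
$\epsilon$, and reversing the homotopy changes $d$ but not $\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
(1) Choose $r>0$ such that balls of radius $r$ in $S$ are convex disks, and such
that each is sent into a coordinate ball of $M$ by every map close enough to some
$f_t$. Take $\delta<r$ as in Lemma~\ref{lem:bridge}. By injectivity and
compactness, the distance between $f_t(x)$ and $f_t(y)$ has a positive lower
bound over all $t$ and all $x,y$ at distance at least $\delta$. So for a
sufficiently close generic approximation of $f_t$, the two preimages of every
double point are at distance less than $\delta$.

For each level crossing of this approximation, with preimages $x$ and $y$, choose
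a bridge $\gamma$ of diameter less than $r$. Its image at the time of the
crossing is a null-homotopic loop. Hence the lifts $\wt x$ and $\wt y$ defining
the crossing may be taken to be the ends of a lift of $\gamma$. By
Lemma~\ref{lem:kink}, there is a homotopy from $f_1$ to itself whose only level
crossing has the same $\wt x$, $\wt y$ and $\epsilon$, and the opposite $d$.
Append all these homotopies to the approximation and call the result $h$. Its
level crossings cancel in pairs, so $\Theta(h)=0$.

We show that $\tau(h)=0$. The preimages $x,y$ of any double point of $h_t$ are at
distance less than $r$. If $\rho(x)\ne\rho(y)$, give the double point a
\emph{local sign} as follows. Orient the two sheets coherently along the short
geodesic from $x$ to $y$. Orient $M$ using the chosen orientation of $h^*TM$ at
the preimage with the smaller value of $\rho$, which lies in $S\sm K$. Let
$\nu_i(t)$ be the sum of the local signs of the double points in $S_i$. Then
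$\nu_i(0)=\nu_i(1)=0$. Finger and Whitney moves do not change $\nu_i$, and its
jumps at the cusps add up to $\tau_i(h)$.

The only other jumps occur at level crossings. Let $o(\wt x)=\pm1$ compare the
chosen orientation of $h^*TM$ with that of $\wt M$ at $\wt x$. It depends only on
the cell containing $\wt x$. Let $\kappa(x,y)=\pm1$ compare the orientations of
$S\sm K$ at $x$ and $y$ along the short geodesic. The jump of $\nu_i$ at a level
crossing is
\[
\kappa(x,y)\,\epsilon\,d\,\bigl(o(\wt x)-o(\wt y)\bigr).
\]
These jumps cancel in the same pairs as before. Therefore $\tau_i(h)=0$.

(2) By compactness there are $s_0>0$ and a closed tubular neighborhood $N$ of $G$
such that $f_t$ is stationary near $\{\rho\le s_0\}$ and
$f_t^{-1}(N)=\{\rho\le s_0\}$ for all $t$. Take the approximation to have the
same properties. Then all preimages of its double points, and all the bridges,
lie in $\{\rho>s_0\}$. Choose $r$ so small that the $r$-balls centered in this
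set are sent into coordinate balls of $M\sm G$. The homotopies of
Lemma~\ref{lem:kink} can be taken away from $P$ and $G$, so $h$ is adapted. The
argument for (1) now applies with lifts to the universal cover of $M\sm G$. By
\eqref{eq:sign}, the double points of $\Phi^h$ cancel in pairs in
$\Lambda(\iota)$, and $\tau(h)=0$ as before.
\end{proof}

\section{Homotopies and \texorpdfstring{$\pi_1$}{pi1}-negligible duals}
\label{sec:negligible}

Here we prove a version of Proposition~\ref{prop:criterion} for homotopies which
are not adapted. The extra spheres in the statement are needed for
Theorem~\ref{thm:stable}.

\begin{proposition}\label{prop:negligible}
Let $G=G_1\sqcup\dots\sqcup G_n\subset\inte M$, $n\ge m$, be a $\pi_1$-negligible
union of smooth 2-spheres with trivial normal bundles. Let $f_0,f_1$ be smooth
embeddings with common geometric dual $G_1\sqcup\dots\sqcup G_m$ and with
$f_0^{-1}(G)=f_1^{-1}(G)=P$. Suppose that a generic homotopy $h$ from $f_0$ to
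$f_1$ has $\Theta(h)=0$ and $\tau(h)=0$. Then $f_0$ and $f_1$ are smoothly
isotopic in $M\sm(G_{m+1}\cup\dots\cup G_n)$.
\end{proposition}

We keep this notation throughout the section. Call a smooth isotopy of $f_1$
\emph{allowed} if it avoids $G_{m+1},\dots,G_n$ and ends at an embedding which
again meets $G$ transversely and only at $P$, with $p_i$ mapped to $G_i$. We are
free to change $f_1$ by allowed isotopies.

Put $M_0=M\sm G$. Its preimage $\wt M_0$ in $\wt M$ is simply connected. We use
three facts.
\begin{enumerate}
\item[(F1)] An element of $\pi_2(M,M_0)$ vanishes if a lift of it has
intersection number zero with every lift of every $G_j$.
\item[(F2)] $H_2(\wt M_0)\to H_2(\wt M)$ is injective, and
$\pi_3(\wt M_0)\to H_3(\wt M)$ is onto.
\item[(F3)] For each $j$ there is an embedded sphere $A_j\subset\inte M$ which
meets $G$ transversely in one point, lying on $G_j$. It is $\pi_1$-negligible.
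\end{enumerate}
Fact (F1) follows from the relative Hurewicz theorem and the Thom isomorphism.
The Thom isomorphism also gives $H_3(\wt M,\wt M_0)=0$. This implies (F2),
because $\pi_3\to H_3$ is onto for simply connected spaces. For (F3), cap off a
meridian disk of $G_j$ by a null-homotopy in $M_0$, and remove the double points
by tubing into parallel copies of $G_j$, which is Norman's trick~\cite{No}. A
meridian of $A_j$ bounds a disk in $G_j\sm A_j$, so $A_j$ is $\pi_1$-negligible.

\subsection{Moving the graph off the dual}

Let $\wt K\subset\wt S$ be the preimage of $K$, with its edges oriented. For each
$j$ fix a lift $\wt G_j$ of $G_j$ and orient its normal bundle. Consider
homotopies $h$ which keep the vertices of $K$ in $M_0$, and for which $h_0(K)$
and $h_1(K)$ lie in $M_0$. For an edge $e$ of $\wt K$, define
\[
n_j(h,e)=\wt h(e\times I)\cdot\wt G_j\in\Z .
\]
These numbers are additive under concatenation. For a co-oriented immersed loop
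$c$ in $\inte\wt S$ which misses the vertices, write $c\cdot e$ for the signed
number of its crossings with $e$.

\begin{lemma}\label{lem:spin}
Let $f$ be a smooth embedding with $f(K)\subset M_0$, let $c$ be such a loop, and
let $1\le j\le n$. There is a generic homotopy $\sigma$ from $f$ to itself, which
lifts to a homotopy from $\wt f$ to itself, such that $\Theta(\sigma)=0$,
$\tau(\sigma)=0$, and for every edge $e$,
\[
n_j(\sigma,e)=c\cdot e,\qquad n_l(\sigma,e)=0\quad(l\ne j).
\]
\end{lemma}

\begin{proof}
Put $A=A_j$, and let $\wt A$ be the unique lift of $A$ which meets $\wt G_j$. Let
$\bar c\colon S^1\to S$ be the projection of $c$, perturbed to be transverse to
$K$. It need not be simple. A path in $\wt M$ from $\wt f(c(0))$ to $\wt A$
determines a class $[A]\in\pi_2(M,f(\bar c(0)))$.

Change $f$ in a small disk next to $\bar c(0)$, disjoint from $\bar c$, by adding
$-[A]$. Perturb the result to a generic immersion $k$ transverse to $A$ and $G$.
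We may assume that the finite set consisting of $k^{-1}(A\cup G)$ and the
preimages of the double points misses $K\cup P\cup\bar c$, and that $\rho$ is
injective on it.

By (F3), the complement in $\wt M$ of the preimage of $A$ is simply connected. So
there is a family of paths, indexed by $u\in S^1$, from $\wt k(c(u))$ to a fixed
point of $\wt A$, whose interiors miss the preimage of $A$. Choose the fixed
point away from the preimage of $k(S)\cup G$. Let $\alpha_u$ be the projected
paths in $M$. By general position we may assume the following.
\begin{itemize}
\item Each $\alpha_u$ is an embedded arc, normal to $k(S)$ and to $A$ at its
ends.
\item The interior of $\alpha_u$ meets $k(S)\cup G$ for only finitely many $u$.
For these $u$ we have $\bar c(u)\notin K$, and if the point met is $k(y)$, then
$\rho(y)\ne\rho(\bar c(u))$.
\end{itemize}

Let $\Delta_u\subset S$ be a very small disk centered at $\bar c(u)$. Let
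$\ell_u$ be the immersion which agrees with $k$ outside $\Delta_u$ and is
obtained by tubing $k$ to $A$ along a thin tube around $\alpha_u$. These
immersions can be chosen to form a loop. Indeed, a tube is specified by a field
of oriented 2-planes normal to $\alpha_u$, which agrees with the tangent planes
of $k(S)$ and $A$ at the ends. The planes along $\bar c$ can be oriented because
$c$ is co-oriented. The field then extends over $S^1\times I$, because the space
$S^2$ of oriented planes in 3-space is simply connected. With the appropriate
orientation of $A$, the map $\ell_0$ is homotopic to $f$.

Each $\ell_u$ embeds $\Delta_u$, since $A$ is embedded and the interior of
$\alpha_u$ misses $A$. So the double points of $\ell_u$ are of three kinds.
\begin{enumerate}
\item[(i)] The double points of $k$, which do not move.
\item[(ii)] Double points that exist briefly while the tube passes through
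$k(S)$.
\item[(iii)] For each $y\in k^{-1}(A)$, a transverse double point with preimages
$y$ and $x(u)\in\Delta_u$.
\end{enumerate}
After a small perturbation, $\ell$ is a generic homotopy. It has no cusps, so
$\tau(\ell)=0$. By our choices, types (i) and (ii) give no level crossings.

In type (iii), $x(u)$ lifts to a closed loop $\wt x(u)$ near $c$, and the
corresponding lift $\wt y$ is fixed. A level crossing occurs exactly when
$\wt x(u)$ enters or leaves the disk $\{\rho<\rho(y)\}$ in some cell. An entry
and the next exit have the same pair of cells and the same $\epsilon$, and they
have opposite $d$. Hence $\Theta(\ell)=0$.

The set $\ell_u^{-1}(G)$ consists of the fixed set $k^{-1}(G)$, points that exist
briefly while the tube passes through $G$, and one point of $\Delta_u$ sent to
$A\cap G_j$. Only the last of these ever meets $K$. Its unique lift that is sent
to $\wt G_j$ follows $c$. So $n_l(\ell,e)=0$ for $l\ne j$, and
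$n_j(\ell,e)=c\cdot e$ for all $e$ after reversing $\ell$ if necessary.

Choose a generic homotopy $\beta$ from $f$ to $\ell_0$ which keeps the vertices
in $M_0$ and lifts to a homotopy from $\wt f$ to $\wt\ell_0$. Put
$\sigma=\beta*\ell*\beta^{-1}$. Since the lift of $\ell$ is a loop, the
contributions of $\beta$ and $\beta^{-1}$ to $\Theta$, $\tau$ and $n_l$ cancel.
\end{proof}

\begin{lemma}\label{lem:graph}
After an allowed isotopy of $f_1$, the homotopy $h$ in
Proposition~\ref{prop:negligible} can be chosen so that
$h(K\times I)\subset M_0$.
\end{lemma}

\begin{proof}
We first make all the numbers $n_j(h,e)$ vanish. Perturb $h$ so that it is
transverse to $G$ and keeps the vertices in $M_0$. Then
$L_j=\wt h^{-1}(\wt G_j)$ is a compact co-oriented 1-manifold in $\wt S\times I$,
and $n_j(h,e)$ is its intersection number with $e\times I$. For $j>m$ it is a
union of circles. For $j\le m$ it consists of circles and one arc, whose ends lie
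over $(p_j,0)$ and $(p_j,1)$.

The arc projects to a loop in $S_j$ based at $p_j$. Choose an isotopy $\varphi_u$
of $S$, fixed near the vertices and $\partial S$, such that $\varphi_u^{-1}(p_j)$
traverses this loop backwards for every $j\le m$. Append the allowed isotopy
$f_1\circ\varphi_u$ to $h$. The arc in $L_j$ now projects in $\wt S$ to a path
followed by its reverse, so it contributes zero to every $n_j(h,e)$.

Each circle in $L_j$ has oriented normal bundle, so it projects to an
orientation-preserving loop $c$ in $\wt S$. Its contribution to $n_j(h,e)$ is
$c\cdot e$, for a suitable co-orientation of $c$. Cancel this by appending the
reverse of the homotopy from Lemma~\ref{lem:spin}. Now all $n_j(h,e)$ vanish, and
$\Theta(h)$ and $\tau(h)$ are still zero.

Next we remove the intersections geometrically. On small disks around the
interior vertices, $h$ is an isotopy in $M_0$. Extend it to an ambient isotopy
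$\psi_t$ with compact support in $\inte M_0$, and replace $h_t$ by
$\psi_t^{-1}\circ h_t$. This changes $f_1$ by an allowed isotopy, preserves the
numbers $n_j$, and makes $h$ stationary near all vertices.

Let $X$ be obtained from $M$ by removing a thin open collar of $\partial M$ and
small open balls around the images of the interior vertices, all disjoint from
$G$. If these are small enough, then $C=K\cap h_t^{-1}(X)$ is a union of arcs
independent of $t$, and $h_t|_C$ is a path in $\Emb(C,X)$. The union $G$ is
$\pi_1$-negligible in $X$, so (F1) holds for $(X,X\sm G)$.

The numbers $n_j(h,e)$ vanish for all lifts $e$ of all edges. By equivariance and
(F1), the track of each arc of $C$ is homotopic rel boundary into $X\sm G$. By
Lemma~\ref{lem:arcs}, the path $h_t|_C$ is homotopic rel endpoints, through paths
of embeddings, to a path in $\Emb(C,X\sm G)$. Parametrized isotopy extension
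gives diffeomorphisms $\chi_t$ supported in $\inte X$, with $\chi_0=\chi_1=\id$,
such that $\chi_t(h_t(C))$ misses $G$ for all $t$. Replace $h_t$ by
$\chi_t\circ h_t$. Neither of the two replacements changes $\Theta$ or $\tau$.
\end{proof}

\subsection{Moving the disks off the dual}

\begin{lemma}\label{lem:disks}
Suppose that $h(K\times I)\subset M_0$. After an allowed isotopy of $f_1$, there
is a generic homotopy $h'$ from $f_0$ to $f_1$ which is stationary near $P$ and
satisfies $(h')^{-1}(G)=P\times I$, $\Theta(h')=\Theta(h)$ and
$\tau(h')=\tau(h)$.
\end{lemma}

\begin{proof}
Take $s_1$ so close to $1$ that $h(U\times I)\subset M_0$. Lift
$h|_{D_i\times I}$ to $\wt M$. On $\partial(D_i\times I)$ the lift meets the
preimage of $G$ only at $(p_i,0)$ and $(p_i,1)$, and it has intersection number
zero with each lift of $G_i$. So these two points are sent to the same lift of
$G_i$, with opposite signs.

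The statement about signs says that $f_0$ and $f_1$ induce the same orientation
on the normal bundle of $G_i$. Hence an ambient isotopy which preserves $G$ and
is supported near $G_1\cup\dots\cup G_m$ makes $f_1$ agree with $f_0$ on a small
disk $\Delta_i$ around each $p_i$. Append this allowed isotopy to $h$. Since the
two points lie on the same lift of $G_i$, the lifts of $f_0$ and $f_1$ also agree
on $\Delta_i$.

Define $h'=h$ on $(U\times I)\cup(S\times\partial I)$, and $h'_t=f_0$ on each
$\Delta_i$. It remains to extend $h'$ over the solid tori
$T_i=(D_i\sm\inte\Delta_i)\times I$ with values in $M_0$. The map on
$\partial T_i$ lifts to $\wt M_0$. In $\wt M$ it is homologous to the boundary of
the lift of $h|_{D_i\times I}$, so by (F2) it is null-homologous in $\wt M_0$. As
$\wt M_0$ is simply connected, the map extends over a meridian disk of $T_i$, and
then over all of $T_i$ by the Hurewicz theorem.

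The maps $h$ and $h'$ on the 3-ball $D_i\times I$ agree on its boundary, so they
differ by a class $a_i\in\pi_3(\wt M)$. By (F2) we can change $h'$ inside $T_i$
so that $a_i$ maps to zero in $H_3(\wt M)$. Finally make $h'$ smooth and generic.

By \eqref{eq:tau}, $\tau_i(h)$ is the class in $\pi_2(V_{4,2})$ of the 2-frame on
$\partial(D_i\times I)$, read in a trivialization of $h^*TM$ over $D_i\times I$.
The same holds for $h'$, with the same 2-frame. On the boundary the two
trivializations differ by a map $S^2\to SO(4)$, which is null-homotopic. So
$\tau(h')=\tau(h)$.

To compare $\Theta(h)$ and $\Theta(h')$ we view them as Wall self-intersection
numbers in dimension six, as is done for the Freedman--Quinn invariant
in~\cite{ST,KT2}. Put $W=\inte M\times I\times[-1,s_1^2]$ and
\[
\Xi_h\colon D\times I\to W,\qquad \Xi_h(x,t)=(h_t(x),t,\rho(x)^2).
\]
This map embeds the boundary in $\partial W$ and sends the interior to the
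interior. Its double points are the level crossings, with the signs
in~\eqref{eq:sign}. For any generic map $D\times I\to W$ with the same boundary
values, we can count double points in $\Lambda_M$, labeling each by the pair of
lifted balls which meet there. Self-intersections of a single lifted ball count
as zero. This count is invariant under homotopy rel boundary, because the
intersections between distinct lifted balls in a generic homotopy form, modulo
deck transformations, a compact 1-manifold. For $\Xi_h$ the count is $\Theta(h)$.

Up to homotopy rel boundary, $\Xi_{h'}$ is obtained from $\Xi_h$ by adding the
classes $a_i$. By Whitehead's exact sequence~\cite{Wh}, the kernel of
$\pi_3(\wt M)\to H_3(\wt M)$ is generated by the classes $b\circ\eta$, where
$b\in\pi_2(\wt M)$ and $\eta$ is the Hopf map. By general position in the
6-manifold $W$, the class $b$ is represented by an embedded 2-sphere disjoint
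from the image of the 3-balls. So $\pm b\circ\eta$ can be added inside a simply
connected neighborhood of the union of this sphere and an arc joining it to the
image of $D_i\times I$. This neighborhood meets the old image only in a small
3-ball. All new double points therefore have labels of the form $[E,E]=0$. It
follows that $\Theta(h')=\Theta(h)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:negligible}]
Put $M'=M\sm(G_{m+1}\cup\dots\cup G_n)$. The maps
$\pi_1(M_0)\to\pi_1(M')\to\pi_1(M)$ are onto and their composition is an
isomorphism. So $\pi_1(M')=\pi_1(M)$, and $G_1\cup\dots\cup G_m$ is
$\pi_1$-negligible in $M'$. After an isotopy of $f_1$ in $M'$,
Lemmas~\ref{lem:graph} and~\ref{lem:disks} give a generic homotopy $h'$ in $M'$
which is adapted to this dual and has $\Theta(h')=0$ and $\tau(h')=0$. By
\eqref{eq:dax=theta}, Proposition~\ref{prop:criterion} applies in $M'$.
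\end{proof}

\section{Isotopy of surfaces in 4-manifolds}\label{sec:proofs}

We first normalize a given continuous isotopy $f_t$ near the boundary. Fix thin
collars of $\partial S$ and $\partial M$. After smooth isotopies supported near
the boundary, $f_0$ and $f_1$ are product maps on the collars. Attach external
collars to $S$ and $M$, and extend each $f_t$ by the product map. Then absorb the
external collars into the internal ones, using the same rescaling in $S$ and in
$M$. This leaves $f_0$ and $f_1$ unchanged. So we may assume that every $f_t$ is
the product map on a collar of $\partial S$, and that it sends the rest of $S$ to
the complement of the corresponding collar of $\partial M$.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $G_1\sqcup\dots\sqcup G_m$ be the common dual and $P$ its preimage under
$f_0$. After composing $f_1$ with an isotopy of $S$, its preimage under $f_1$ is
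also $P$. Put $N=M\mathbin{\#}k(S^2\times S^2)$, and let
$G_{m+1},\dots,G_{m+k}$ be the spheres $*\times S^2$ in the new summands. The
complement of $*\times S^2$ in $S^2\times S^2$ is simply connected, so the union
of all $m+k$ spheres is $\pi_1$-negligible in $N$.

By Proposition~\ref{prop:approx}(1) and Proposition~\ref{prop:negligible}, $f_0$
and $f_1$ are smoothly isotopic in $N\sm(G_{m+1}\cup\dots\cup G_{m+k})$. Since
$(S^2\sm*)\times S^2$ is diffeomorphic to the complement of a circle in $S^4$,
this manifold embeds in $M$ by a map which is the identity away from the new
summands. The image of the isotopy is a smooth isotopy from $f_0$ to $f_1$ in
$M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a $\pi_1$-negligible dual this is the case $k=0$ of
Theorem~\ref{thm:stable}. Suppose that the dual lies in $\partial M$. Push it to
the middle level of the collar above, to obtain a geometric dual
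$G\subset\inte M$. The isotopy $f_t$ is adapted to $G$, with $P=f_0^{-1}(G)$. Now
apply Proposition~\ref{prop:approx}(2) and Proposition~\ref{prop:criterion}.
\end{proof}

\heading{Unparametrized surfaces}
Say that $G$ is a geometric dual for a surface $F\subset M$ if it is one for some
parametrization of $F$.

\begin{corollary}\label{cor:unparametrized}
Let $F_0,F_1\subset M$ be smooth compact neat surfaces with a common geometric
dual which lies in $\partial M$ or is $\pi_1$-negligible. If a topological
ambient isotopy rel $\partial M$ carries $F_0$ to $F_1$, then so does a smooth
one.
\end{corollary}

\begin{proof}
The ambient isotopy ends with a homeomorphism $F_0\to F_1$ which is the identity
on the boundary. It sends the component meeting $G_i$ to the component meeting
$G_i$. This is clear for a dual in $\partial M$, and follows from mod~$2$
intersection numbers otherwise. Such a homeomorphism of surfaces is isotopic rel
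boundary to a diffeomorphism. So the inclusion of $F_0$ is continuously isotopic
to a smooth embedding with image $F_1$ and the same dual. Apply
Theorem~\ref{thm:main} and smooth isotopy extension.
\end{proof}

\end{document}
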